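# Directed percolation scaling of a one-dimensional pair contact process in an external field: a proof with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional pair contact process with at most $K$ particles per site. It is Jensen's model for $K=1$, and it has the same infinitely many absorbing states for every $K$. We prove that for large $K$ its steady state in a conjugated field is that of the full, fluctuating Langevin equation of directed percolation. The result covers the equation of state and the order parameter fluctuations, with explicit metric factors and errors that are powers of $1/K$. It remains valid while the rescaled field tends to zero as a power of $1/K$. We also solve a random neighbor version. Its equation of state is that of mean-field directed percolation, but for $K\ge3$ its fluctuation scaling function is not.

## 1. Introduction

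This paper deals with the steady states of directed percolation (DP) and of the pair contact process (PCP) in a field conjugated to the order parameter. The PCP [1] has infinitely many absorbing states, so the universality hypothesis of Janssen and Grassberger [2] does not cover it. Lübeck and Willmann [3] found by simulation that in $1+1$ dimensions both models have the same scaling functions for the order parameter and its fluctuations. They also recovered the DP equation of state in a mean-field approximation, and later extended the simulations to higher dimensions [4]. The analytical support for this picture is a phenomenological field theory [5], and a competing field theory has been proposed [6].

On the rigorous side, Mueller and Tribe [7] derived the DP Langevin equation from the long-range contact process on finite time intervals (see [8] for recent limits of this kind). Its phase transition and its zero-field stationary laws are treated in [9–11]. We know of no such derivation for the PCP, which is not monotone, has no known dual process, and stores its history in the frozen particles.

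Here we prove the agreement of the two steady states in a weak-coupling regime. We keep the short range and the absorbing states of the PCP, but allow $K$ particles per site. For large $K$, every translation invariant steady state obeys the equation of state of the DP Langevin equation with relative error $O(K^{-1/9}/H)$, where $H$ is the rescaled field. A similar bound holds for the fluctuations. Since $H$ may tend to zero with $1/K$, the result reaches into the critical region of the Langevin equation. We do not prove universality at fixed $K$, in particular not at $K=1$, and we do not prove that the DP exponents exist.

The proof uses the self-duality of the Langevin equation [11] as an approximate duality for the lattice model. Approximating duals go back to Mytnik [12], and the comparison of generators in a steady state is the Stein–Barbour method [13]. Laplace duality was used for error bounds on the Dean–Kawasaki equation in [14]. The division of the particles on a site into pairs follows Kockelkoren and Chaté [15].

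Section 2 describes the steady state of DP through its dual process. Section 3 defines the lattice models and bounds their moments. The main result is stated and proved in section 4. Section 5 treats the random neighbor model, where the frozen particles do change a scaling function.

## 2. Directed percolation

In suitable units the DP Langevin equation on the real line reads

$$
\partial_t u=u''+\theta u-u^2+H+\sqrt{2u}\,\xi , \tag{1}
$$

where $\xi$ is space-time white noise in the Itô sense. We fix $\Theta\ge1$ and always assume $|\theta|\le\Theta$ and $0<H\le\Theta$. Constants $C$, and those implied by $O(\cdot)$, depend only on $\Theta$. We write $\langle f,g\rangle=\int fg$ and $\|f\|^2=\langle f,f\rangle$.

We use the following known facts, which include the case of zero field.

- For continuous nonnegative initial data of subexponential growth, (1) has a continuous nonnegative solution. It is unique in law and strong Markov, and its law is continuous in $\theta$ [10, Theorem 2.2].
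- The solution started from zero has second moments bounded on bounded time intervals. At zero field, a compact initial support stays bounded on bounded time intervals. Both facts follow from domination by super-Brownian motion [9, 10].
- At zero field there is a critical value $\theta_c\in(0,\infty)$ separating extinction from survival [9].

Let $v_t$ solve (1) *without* the field, starting from a continuous $\varphi\ge0$ of compact support. Put

$$
M_t=\langle v_t,1\rangle,\qquad W_t=e^{-H\int_0^tM_s\,ds},\qquad G(\varphi)=\mathbb E\,W_\infty,\qquad I[Z]=\mathbb E\int_0^\infty W_tZ_t\,dt .
$$

Since $dW=-HMW\,dt$, we have $I[M]=(1-G(\varphi))/H$. We abbreviate $J=M_0+I[M]$.

By Itô's formula the drifts of $WM$ and $WM^2$ are

$$
W(\theta M-\|v\|^2-HM^2),\qquad W(2\theta M^2-2M\|v\|^2+2M-HM^3).
$$

Both processes are nonnegative. Localization and Fatou's lemma therefore give

$$
\sup_t\mathbb E\,W_tM_t+I[\|v\|^2]+H\,I[M^2]\le CJ,\qquad I[M\|v\|^2]\le C(M_0^2+J/H). \tag{2}
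$$

We also need spatial regularity. Let $f$ be the indicator of $[0,r]$ convolved with a smooth mollifier, so that $\int f=r$ and $\|f\|^2\le r$. Apply Itô's formula to $W\,(f*v)(X)^2$, discard the negative terms due to $v^2$ and $H$, take expectations and integrate over $X$. The remaining terms are integrable by (2), and

$$
2I[\|f'*v\|^2]\le r^2\|\varphi\|^2+2\Theta r^2I[\|v\|^2]+2rI[M].
$$

Removing the mollifier by Fatou's lemma yields

$$
I[\|v(\cdot+r)-v\|^2]\le Cr\,(J+\|\varphi\|^2),\qquad 0<r\le2. \tag{3}
$$

The functional $G$ describes the steady state. This is the self-duality of [11] with a field added, and the extension is short. Let $u$ solve (1) with $u_0=0$, independently of $v$, and let $k$ be an even mollifier. Then

$$
\frac{d}{ds}\mathbb E\,W_se^{-\langle k*u_{t-s},v_s\rangle}
=\mathbb E\,We^{-\langle k*u,v\rangle}\Big\{\langle u,k*v^2-(k*v)^2\rangle-\langle k*u^2-(k*u)^2,v\rangle\Big\}.
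$$

Both brackets are nonnegative, and the law of $u$ is translation invariant. Their contributions are thus bounded by $\mathbb Eu\cdot\mathbb EW(\|v\|^2-\|k*v\|^2)$ and by $(\mathbb Eu^2-\mathbb E(k*u)^2)\,\mathbb EWM$. By (2) and dominated convergence, their time integrals vanish as $k$ shrinks to a point mass. Hence $\mathbb Ee^{-\langle u_t,\varphi\rangle}=\mathbb EW_t$, and the steady state $\nu$ reached as $t\to\infty$ satisfies

$$
\mathbb E_\nu e^{-\langle u,\varphi\rangle}=G(\varphi). \tag{4}
$$

We regard $\nu$ as the law of a translation invariant random measure. The equation of state and the fluctuations of DP are

$$
R(\theta,H)=\mathbb E_\nu\!\int_0^1u,\qquad D_\ell=\frac1\ell\,\mathrm{Var}_\nu\!\int_0^\ell u,\qquad D(\theta,H)=\lim_{\ell\to\infty}D_\ell .
$$

Section 4 will show that these quantities exist and are finite. Equation (4) implies

$$
1-G(\varphi)\le R\,M_0,\qquad R\ge H/C. \tag{5}
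$$

The first bound is $1-e^{-y}\le y$. For the second, fix a nonzero $\varphi\le1$. By concavity,

$$
1-G(\varphi)\ge \frac H\Theta\;\mathbb E\Big[1-e^{-\Theta\int_0^1\langle v_t,\varphi\rangle dt}\Big],
$$

and the last expectation is positive and continuous in $\theta$.

## 3. Pair contact process

Each site $x\in\mathbb Z$ holds $n_x\in\{0,\dots,K\}$ particles. They form $\lfloor n_x/2\rfloor$ pairs on that site. If $n_x$ and $n_{x+1}$ are both odd, the two leftover particles form a pair across the bond. The dynamics is as follows.

- Each pair annihilates at rate $p$.
- At rate $q=1-p$, each pair attempts to create a particle on one of the two sites next to it, chosen with equal probability. These sites are $x\pm1$ for a pair on $x$, and $x-1$, $x+2$ for a pair on the bond $(x,x+1)$.
- The field makes creation attempts at rate $h$ on every site.
- An attempt on $y$ succeeds with probability $1-n_y/K$.

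For $K=1$ this is the PCP with the conjugated field of [3]. For every $K$, the absorbing states at $h=0$ are exactly the configurations of isolated single particles.

We treat in parallel the contact process, in which single particles take the place of pairs. For $K=1$ it is the standard lattice model of DP. We set $m=1$ for the contact process and $m=2$ for the PCP.

Let $\mu$ be any translation invariant stationary measure. At least one exists by compactness [16], and every limit of the steady states on large rings is of this kind. Uniqueness is not assumed. Let $a_x$ be the number of active units (particles or pairs) at $x$, with a bond pair counted one half at each end. The order parameter and its fluctuations in a block of $L$ sites are

$$
\rho_{\rm a}=\mathbb E_\mu a_0,\qquad \Delta\rho_{\rm a}(L)=L\,\mathrm{Var}_\mu\Big(\frac1L\sum_{x=1}^La_x\Big).
$$

The correspondence with (1) will be

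$$
N=\Big(\frac K{2(m+1)}\Big)^{1/3},\qquad \alpha=\frac{m+1}m,\qquad \theta=2\alpha N^2\big(1-(m+1)p\big),\qquad H=2Nh. \tag{6}
$$

Lengths are measured in units of $N$, occupation numbers in units of $A=(m+1)N$, and time in units of $T=2AN$. From now on $K\ge K_0(\Theta)$ is large.

Let $qb_x$ be the rate of offspring attempts on $x$. For the PCP let $\eta_x$ indicate a pair on $(x,x+1)$. Then

$$
a_x=\lfloor n_x/2\rfloor+\tfrac12(\eta_{x-1}+\eta_x),\qquad
b_x=\tfrac12\big(\lfloor n_{x-1}/2\rfloor+\lfloor n_{x+1}/2\rfloor+\eta_{x-2}+\eta_{x+1}\big).
$$

Put $w_x=\lfloor n_x/2\rfloor+\eta_{x-1}+\eta_x$ for the PCP, and $w_x=n_x$ for the contact process. With the lattice Laplacian $\nabla^2$, both models satisfy the identity

$$
b=a+\tfrac12\nabla^2w. \tag{7}
$$

Define $u_x=n_x/A$ and $(\bar a,\bar b,\bar w)=(m/A)(a,b,w)$. In every configuration,

$$
\bar a_x=u_x+O(1/N),\qquad \bar w_x=u_x+O(1/N),\qquad \bar b_x=\tfrac12(u_{x-1}+u_{x+1})+O(1/N). \tag{8}
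$$

The drift of $n_x$ is $(qb_x+h)(1-n_x/K)-mpa_x$. Let $\mathcal G$ be $T$ times the generator, and let $\kappa=\alpha q=1+\theta/T$. Equations (6) and (7) give exactly

$$
\mathcal Gu_x=\kappa N^2\nabla^2\bar w_x+\theta\bar a_x-\kappa\bar b_xu_x+H\Big(1-\frac{u_x}{2N^2}\Big). \tag{9}
$$

The parities enter the first term with a weight of order $N$. They are therefore not a small perturbation site by site, and become negligible only after spatial smoothing.

We now derive moment bounds from stationarity alone. In the rest of this section $\mathbb E=\mathbb E_\mu$, and we put $\rho=\mathbb Eu_0$. From $\mathbb E\,\mathcal Gu_0=0$ and (8),

$$
\mathbb E\,u_0u_1\le C(1+\rho). \tag{10}
$$

Next take $S=u_1+\dots+u_r$. We have $\mathcal GS^2=2S\,\mathcal GS+\Gamma(S)$, where $\Gamma(S)$ is $T$ times the sum, over all events, of the rate times the squared jump of $S$. Jumps are at most $2/A$, and the mean rate of events per site is at most $CA(1+\rho)$. Thus $\mathbb E\,\Gamma(S)\le CrN(1+\rho)$. Translation invariance and summation by parts give

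$$
\mathbb E\Big[S\sum_{x=1}^r\nabla^2\bar w_x\Big]=-\mathbb E\,(u_r-u_0)(\bar w_r-\bar w_0)\le-\tfrac12\mathbb E(u_r-u_0)^2+\frac C{N^2}.
$$

The term $-\kappa\bar b_xu_x$ contributes with a negative sign. Hence $\mathbb E\,\mathcal GS^2=0$ implies

$$
\mathbb E(u_r-u_0)^2\le C\frac rN(1+\rho)+C\frac{r^2}{N^2}(1+\mathbb Eu_0^2). \tag{11}
$$

Insert (10), and (11) with $r=1$, into $\mathbb Eu_0^2=\mathbb Eu_0u_1+\frac12\mathbb E(u_1-u_0)^2$. For large $N$ this gives $\rho^2\le\mathbb Eu_0^2\le C(1+\rho)$. Consequently

$$
\mathbb Eu_0^2\le C,\qquad \mathbb E(u_x-u_y)^2\le C\frac{|x-y|}N,\qquad \mathbb E(\bar b_0-u_0)^2\le\frac CN. \tag{12}
$$

The middle bound follows from (11) if $|x-y|\le N$, and from the first bound otherwise.

For the fluctuations we need a truncated third moment. Let $L\ge N$ and $Y=\sum_x\zeta_xu_x$. The weights $\zeta_x$ sum to one and are proportional to $\zeta(x/L)$, where $\zeta\ge0$ is a fixed smooth function of compact support with $\zeta\ge1$ on $[-2,3]$. Then $\sum|\nabla^2\zeta_x|\le C/N^2$ and $\mathbb E\,\Gamma(Y)\le CN\sum\zeta_x^2\le C$.

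Choose $f$ with $f'(y)=\min(y,N)$, so that $\mathcal Gf(Y)\le f'(Y)\,\mathcal GY+\frac12\Gamma(Y)$. Stationarity, (9), (12) and the Cauchy–Schwarz inequality give $\mathbb E f'(Y)\sum\zeta_x\bar b_xu_x\le C$. Now use $\bar bu\ge\frac12u^2-\frac12(\bar b-u)^2$, the bound $f'\le N$, the last estimate in (12), and $\sum\zeta_xu_x^2\ge Y^2$. We obtain

$$
\mathbb E\,Y^2\min(Y,N)\le C. \tag{13}
$$

By domination, (13) also holds for any weights between $0$ and $C/L$ that are supported in $[-2L,3L]$.

## 4. Universal scaling behavior

Put $\varepsilon=N^{-1/3}$, which is proportional to $K^{-1/9}$. Our main result is the following.

**Theorem.** *Consider the contact process or the PCP with $K\ge K_0(\Theta)$, and suppose that the parameters (6) satisfy $|\theta|\le\Theta$ and $\varepsilon\le H\le\Theta$. Then every translation invariant stationary measure obeys*

$$
\rho_{\rm a}=\alpha N\,R(\theta,H)\,\Big[1+O\Big(\frac\varepsilon H\Big)\Big], \tag{14}
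$$

*and, for every block length $L=\ell N$ with $\ell\ge1$,*

$$
\Delta\rho_{\rm a}(L)=\alpha^2N^3\Big[D(\theta,H)+O\Big(\ell\sqrt{\frac\varepsilon H}+\frac1{\ell H^3}\Big)\Big]. \tag{15}
$$

We first compare the generators, then deduce an approximate form of (4), and finally extract the two moments.

*Comparison of the generators.* Let $k$ be the convolution of the uniform density on $[-\frac1{2N},\frac1{2N}]$ with a standard even mollifier scaled to $[-\frac\varepsilon2,\frac\varepsilon2]$. Then $k$ is supported in $[-\varepsilon,\varepsilon]$, and

$$
k\le C/\varepsilon,\qquad \int|k^{(j)}|\le C\varepsilon^{-j}\quad(j\le4),\qquad \frac1N\sum_xk(X-x/N)=1\quad\text{for all }X.
$$

Write $[f]=N^{-1}\sum_xf_x$ for lattice functions. For a continuous $v\ge0$ with compact support and mass $M$, define

$$
U(X)=\frac1N\sum_xk(X-x/N)\,u_x,\qquad \psi_x=(k*v)(x/N),
$$

$$
F=e^{-\langle U,v\rangle}=e^{-[u\psi]},\qquad g(v)=\mathbb E_\mu F .
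$$

We have $[\psi]=M$ and $\psi\le CM/\varepsilon$. Moreover $V(v):=\|v\|^2-[\psi^2]$ equals

$$
V(v)=\frac1{2N}\sum_x\iint k(X-x/N)\,k(Y-x/N)\,\big(v(X)-v(Y)\big)^2\,dX\,dY .
$$

Therefore

$$
0\le V(v)\le\frac C\varepsilon\int_0^{2\varepsilon}\|v(\cdot+r)-v\|^2\,dr. \tag{16}
$$

The generator $\mathcal A$ of the process $v_t$ acts on $F$ by

$$
\mathcal AF=F\big\{-\langle U'',v\rangle-\theta\langle U,v\rangle+\langle U^2,v\rangle+\langle U,v^2\rangle\big\}. \tag{17}
$$

On the lattice, Taylor's formula gives

$$
\mathcal GF=F\big\{-[\psi\,\mathcal Gu]+\tfrac12\Gamma([u\psi])\big\}+\mathcal R. \tag{18}
$$

The third derivative of $e^{-y}$ is bounded by one for $y\ge0$. Each particle created or removed at $x$ changes $[u\psi]$ by $\pm2\psi_x/T$. Hence

$$
\mathbb E_\mu|\mathcal R|\le CN^{-2}[\psi^3]\le C\varepsilon^5M\|v\|^2 .
$$

We insert (9) into (18) and compare with (17) term by term.

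(i) *Diffusion.* Let $\Psi=k*v$ and $\psi''_x=\Psi''(x/N)$, so that $\langle U'',v\rangle=[u\psi'']$. The integral form of Taylor's formula gives

$$
[\,|N^2\nabla^2\psi|\,]\le\int|\Psi''|\le \frac{CM}{\varepsilon^{2}},\qquad
[\,|N^2\nabla^2\psi-\psi''|\,]\le\frac C{N^2}\int|\Psi''''|\le \frac{CM}{N^{2}\varepsilon^{4}}.
$$

Summing by parts and using (8) and $\kappa=1+O(N^{-2})$, we find

$$
\mathbb E_\mu\big|\kappa N^2[\psi\nabla^2\bar w]-\langle U'',v\rangle\big|\le C(N^{-1}\varepsilon^{-2}+N^{-2}\varepsilon^{-4})M\le C\varepsilon M .
$$

(ii) *Growth and field.* The term $\theta[\bar a\psi]$ differs from $\theta\langle U,v\rangle$ by $O(M/N)$. The field term differs from $HM$ by $O(M/N^2)$ in $L^1(\mu)$.

(iii) *Saturation.* By (12), $\mathbb E_\mu|\kappa[\bar bu\psi]-[u^2\psi]|\le CN^{-1/2}M$. Furthermore,

$$
[u^2\psi]-\langle U^2,v\rangle=\int dX\,\frac{v(X)}{2N^2}\sum_{x,y}k(X-x/N)\,k(X-y/N)\,(u_x-u_y)^2 .
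$$

This is nonnegative, and by (12) its mean is at most $C\varepsilon M$.

(iv) *Noise.* Adding the contributions of creations and annihilations gives

$$
\tfrac12\Gamma([u\psi])=\Big[\Big(\frac{q\bar b}m+\frac hA\Big)\Big(1-\frac u{2N^2}\Big)\psi^2\Big]+mp\,[\bar a\psi^2]-\frac pA\big[\eta_x(\psi_{x+1}-\psi_x)^2\big],
$$

where the last term is absent for $m=1$. We have $q/m+mp=1+O(N^{-2})$. By (8) and (12), the right side therefore differs from $[u\psi^2]$ by $O(N^{-1/2}\|v\|^2)$ in $L^1(\mu)$. Finally, $\langle U,v^2\rangle-[u\psi^2]$ is nonnegative by Jensen's inequality, and its mean is $\rho V(v)$.

The function $F$ depends on finitely many sites, so $\mathbb E_\mu\mathcal GF=0$. Since $F\le1$, the estimates above combine to

$$
\big|\mathbb E_\mu\mathcal AF-HMg(v)\big|\le C\big(\varepsilon M+\varepsilon\|v\|^2+V(v)+\varepsilon^5M\|v\|^2\big). \tag{19}
$$

*Approximate duality.* Run the process $v_t$ from $\varphi$. For fixed $K$, the function $U$ and its derivatives are bounded uniformly in the configuration. Itô's formula and (2) thus give

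$$
\mathbb E\,W_tg(v_t)-g(\varphi)=\mathbb E\int_0^tW_s\big(\mathbb E_\mu\mathcal AF-HMg\big)(v_s)\,ds. \tag{20}
$$

We have $0\le1-g(v_t)\le\rho M_t$. Since $I[M]<\infty$, the mean $\mathbb EW_tM_t$ tends to zero along a sequence $t\to\infty$. Along that sequence $\mathbb EW_tg(v_t)\to G(\varphi)$. Bounding the right side of (20) by (19), (16), (2) and (3), and using $H\ge\varepsilon$, we arrive at

$$
\big|\mathbb E_\mu e^{-\langle U,\varphi\rangle}-G(\varphi)\big|\le C\varepsilon\,\big(J+\|\varphi\|^2+M_0^2\big). \tag{21}
$$

At fixed $(\theta,H)$ the right side vanishes as $K\to\infty$. The random measures $U(X)\,dX$ have bounded mean density, so they are tight. They therefore converge in law to a random measure with Laplace functional $G$. Thus $\nu$ exists, and the whole coarse-grained steady state converges to it. Fatou's lemma, (12) and (13) give

$$
R\le C,\qquad \mathbb E_\nu\Big(\frac1\ell\int_0^\ell u\Big)^3\le C\quad(\ell\ge1). \tag{22}
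$$

By (5) it follows that $J\le(1+R/H)M_0\le CRM_0/H$.

*Equation of state.* Replace $\varphi$ by $s\varphi$ in (21), divide by $s$ and let $s\to0$. The result is

$$
|\rho-R|\le C\varepsilon R/H. \tag{23}
$$

By (8), $\rho_{\rm a}=\alpha N(\rho+O(1/N))$, and by (5), $1/N\le C\varepsilon R/H$. This proves (14).

*Fluctuations.* Both functionals in (21) are Lipschitz in $\varphi\in L^1$, so the bound extends to multiples of indicators of intervals. Let $Y$ be the average of $U$ (under $\mu$) or of $u$ (under $\nu$) over $[\frac1{2N},\frac1{2N}+\ell]$. For $s\le1$, (21) gives

$$
|\mathbb E_\mu e^{-sY}-\mathbb E_\nu e^{-sY}|\le Cs\,\varepsilon/H .
$$

For $y\ge0$ we have $|e^{-y}-1+y-y^2/2|\le y^2\min(y,1)$. If $1/N\le s\le1$, then (13) and (22) bound the mean of this remainder at $y=sY$ by $Cs^3$ under both measures. Together with (23), this gives

$$
|\mathbb E_\mu Y^2-\mathbb E_\nu Y^2|\le C\Big(\frac{\varepsilon}{sH}+s\Big).
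$$

We choose $s=\sqrt{\varepsilon/H}$. Smoothing alters the block weights on only $O(\varepsilon N)$ sites, so $Y$ differs from $L^{-1}\sum_{x=1}^L\bar a_x$ by $O(\varepsilon)$ in $L^2(\mu)$. Therefore

$$
\Delta\rho_{\rm a}(L)=\alpha^2N^3\big[D_\ell+O(\ell\sqrt{\varepsilon/H})\big]. \tag{24}
$$

*Large blocks.* It remains to compare $D_\ell$ with $D$, which is a question about $\nu$ alone. Let $v$ and $\hat v$ be independent dual processes started from $\varphi$ and $\hat\varphi$. Their sum has the zero-field dynamics with an additional drift $2v\hat v$.

Repeat (20) for $W\hat W\,g(v+\hat v)$. The integrand acquires the extra term $-2W\hat W\,\mathbb E_\mu F\langle U,v\hat v\rangle$. The errors (19) still integrate to $O(\varepsilon)$ at fixed $\theta,H,\varphi,\hat\varphi$. Indeed $V(v+\hat v)\le2V(v)+2V(\hat v)$, and mixed terms such as $M\|\hat v\|^2$ are bounded by independence and (2). Letting $K\to\infty$ gives

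$$
0\le G(\varphi+\hat\varphi)-G(\varphi)G(\hat\varphi)\le2R\int_0^\infty\big\langle\mathbb EW_tv_t,\ \mathbb E\hat W_t\hat v_t\big\rangle\,dt. \tag{25}
$$

If both test functions are multiplied by $s$, the middle expression divided by $s^2$ tends to $\mathrm{Cov}_\nu(\langle u,\varphi\rangle,\langle u,\hat\varphi\rangle)$ as $s\to0$. So the covariance of $\nu$, as a function of the separation, is a nonnegative measure $\mathcal C(dX)$.

Take $\varphi=s\varphi_0$, with $\varphi_0$ a fixed continuous probability density on $[-1,1]$. Put $\chi_t=s^{-1}\mathbb EW_tv_t$ and $\bar\chi_t=\int\chi_t$. By (2), (5) and (22), both $\sup_t\bar\chi_t$ and $\int_0^\infty\bar\chi_t\,dt$ are at most $C/H$. The Markov property and (5) give

$$
H\int_t^\infty\bar\chi_{t'}\,dt'=s^{-1}\,\mathbb E\,W_t\big(1-G(v_t)\big)\le R\,\bar\chi_t .
$$

Integrating over $t$ yields $\int_0^\infty t\bar\chi_t\,dt\le C/H^2$.

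Dropping $-v^2$ from the equation for $v$ shows that $\langle\chi_t,\cosh\rangle\le Ce^{(1+\Theta)t}$. Since $|X|\le(2+\Theta)t+e^{|X|-(2+\Theta)t}$, we get $\int|X|\chi_t\le Ct\bar\chi_t+Ce^{-t}$.

Now let $\hat\varphi$ be the translate of $\varphi$ by $X$. Integrate (25) against $(1+|X|)\,dX$, divide by $s^2$ and let $s\to0$. Fatou's lemma yields

$$
\int(1+|X|)\,\mathcal C(dX)\le C\,\sup_t\bar\chi_t\int_0^\infty dt\int(1+|X|)\,\chi_t(X)\,dX\le\frac C{H^3}.
$$

Because $D_\ell=\int(1-|X|/\ell)_+\,\mathcal C(dX)$, the limit $D$ exists and $0\le D-D_\ell\le C/(\ell H^3)$. With (24) this proves (15) and completes the proof. $\square$

The theorem gives a data collapse with no fitted parameter. Take the contact process with $K=2n$ and the PCP with $K=3n$, so that $N$ is the same for both. Apply the same field $h$, and match the control parameters by $4(1-2p^{\rm CP})=3(1-3p^{\rm PCP})$. Then

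$$
\frac{\rho_{\rm a}^{\rm PCP}}{\rho_{\rm a}^{\rm CP}}\longrightarrow\frac34\qquad(n\to\infty), \tag{26}
$$

uniformly for $|\theta|\le\Theta$ and $K^{-1/9}\ll H\le\Theta$. For the fluctuations choose $\ell$ of order $(\varepsilon H^5)^{-1/4}$. The error in (15) is then $O((\varepsilon/H^7)^{1/4})$, which vanishes for $H\gg K^{-1/63}$. We do not claim that these powers are optimal.

These statements use no scaling hypothesis, and they allow $(\theta,H)\to(\theta_c,0)$. Suppose in addition, as is generally believed, that $R$ and $D$ obey the DP scaling forms of [3] in this limit, with scaling functions $\tilde R_{\rm DP}$, $\tilde D_{\rm DP}$ and metric factors $c_i^0$, $d_i^0$. Then in the ranges just given the PCP has the same exponents $\beta,\sigma,\gamma'$ and the same two scaling functions. Let $p_*$ correspond to $\theta_c$, and put $\delta p=(p_*-p)/p_*$. By (6) and homogeneity, the metric factors are asymptotically

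$$
\frac{c_1}{c_1^0}=2\alpha N^2(\alpha N)^{1/\beta},\qquad
\frac{c_2}{c_2^0}=2N(\alpha N)^{\sigma/\beta},
$$

$$
\frac{d_1}{d_1^0}=2\alpha N^2(\alpha^2N^3)^{-1/\gamma'},\qquad
\frac{d_2}{d_2^0}=2N(\alpha^2N^3)^{-\sigma/\gamma'} .
$$

## 5. Mean field scaling behavior

The mean-field scaling functions of DP are [3, 4]

$$
\tilde R(x,y)=\frac x2+\sqrt{y+\frac{x^2}4},\qquad
\tilde D(x,y)=\frac{\tilde R}{\sqrt{y+x^2/4}}=\frac2{1+s},\qquad s=\frac y{\tilde R^2}. \tag{27}
$$

In [3] the first of them was obtained for a random neighbor PCP by neglecting correlations between bonds. The fluctuations were not calculated there. We consider a version that needs no such closure. It has $L$ sites of fixed capacity $K\ge2$, pairs form only within sites, and offspring go to uniformly chosen sites. The other rules are those of section 3.

Let $P_n$ be the fraction of sites with $n$ particles. By Kurtz's theorems [17], as $L\to\infty$ these fractions follow the rate equations, with Gaussian fluctuations of size $L^{-1/2}$. We start at the stable fixed point near the transition, and define $\Delta\rho_{\rm a}$ as the long-time variance of the rescaled Gaussian fluctuation of the pair density.

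As coordinates we use the pair density $a$, the fraction $i$ of odd sites, and $z=(P_3,\dots,P_K)$. Put $\lambda=qa+h$, $c=1-1/K$ and $d=2/K$. The rate equations are

$$
\begin{aligned}
\dot a&=\lambda\,(c\,i+l_1\cdot z)-pa,\\
\dot i&=\lambda\,\big(1-(1+c)\,i-d\,a+l_2\cdot z\big),\\
\dot z&=\lambda\,(l_3a+Q'z)-pQz .
\end{aligned} \tag{28}
$$

The vectors $l_j$ and the matrices $Q$, $Q'$ are constant, and $Q$ is triangular with diagonal entries $\lfloor n/2\rfloor>0$.

At a fixed point with small $\lambda>0$ we have $z=O(\lambda a)$ and $(1+c)i=1-da+O(\lambda a)$. Put $p_c=(K-1)/(3K-2)$ and $\delta p=(p_c-p)/p_c$. For $a$ and $\delta p$ of order $\sqrt h$, the first equation becomes

$$
\delta p\,a-qd\,a^2+h=O(h^{3/2}).
$$

The limiting quadratic for $a/\sqrt h$ has a simple positive root. As $h\to0$ at fixed $\delta p/\sqrt h$ we therefore get

$$
\rho_{\rm a}\sim\tilde R(c_1\delta p,\,c_2h),\qquad c_1=c_2=\frac{K(3K-2)}{2(2K-1)}. \tag{29}
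$$

This is the DP equation of state.

The stationary covariance $\Sigma$ solves $\mathsf J\Sigma+\Sigma\mathsf J^{\mathsf T}+\mathsf B=0$. Here $\mathsf J$ is the Jacobian of (28), and $\mathsf B$ is the sum over events of the rate times the outer product of the jump with itself. At the fixed point, annihilations, creations on odd sites and creations on even sites each occur at rate $pa$. Their jumps in $(a,i)$ are $(-1,0)$, $(1,-1)$ and $(0,1)$. The $(a,i)$ blocks are thus

$$
\mathsf J_0=\lambda\begin{pmatrix}-\omega&c\\-d&-(1+c)\end{pmatrix},\qquad
\mathsf B_0=pa\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad \omega=\frac{ph}{\lambda^2}.
$$

In the scaling limit $pa/\lambda\to j:=c/(1+c)$ and $\omega\to jds$, where $s$ is the limit of $c_2h/\rho_{\rm a}^2$, as in (27).

The $z$ block of $\mathsf J$ is $-pQ+O(\lambda)$, and its mixed blocks are $O(\lambda)$. The fixed point is therefore stable. Entries of $\mathsf B$ that involve $z$ are $O(\lambda^2)$. Divide the $(a,i)$ block of the covariance equation by $\lambda$. The full linear system then tends to a nonsingular one, in which all covariances involving $z$ vanish and

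$$
\omega\Sigma_{aa}-c\Sigma_{ai}=j,\qquad d\Sigma_{ai}+(1+c)\Sigma_{ii}=j,\qquad c\Sigma_{ii}-d\Sigma_{aa}-(\omega+1+c)\Sigma_{ai}=j .
$$

Solving for $\Sigma_{aa}$ gives

$$
\Delta\rho_{\rm a}\longrightarrow\frac K4\cdot\frac2{1+s}\cdot\Phi_K(s),\qquad
\Phi_K(s)=1-\frac{(K-1)(K-2)}{(2K-1)^2+2(K-1)s}. \tag{30}
$$

For $K=2$ this is the DP function. For $K\ge3$ no choice of metric factors removes $\Phi_K$. To see this, regard (30) as a function $\Delta(x)$ of $x=c_1\delta p/\sqrt{c_2h}$ and consider

$$
\Omega=\lim_{x\to\infty}\frac{\Delta(\infty)-\Delta(x)}{\Delta(-x)} .
$$

This number is unchanged when $\Delta$ or $x$ is rescaled. Since $s(-x)=1/s(x)$, the DP function (27) has $\Omega=1$, whereas (30) gives

$$
\Omega=\Phi_K(0)-\Phi_K'(0)<1\qquad(K\ge3). \tag{31}
$$

For $K=3$ one finds $\Omega=567/625$. The origin of the difference is visible in $\mathsf J_0$: the frozen background relaxes at a rate of order $\lambda$, as slowly as the order parameter itself. Thus the random neighbor PCP has the equation of state of DP for every $K\ge2$, but it has the fluctuation scaling function of DP only for $K=2$.

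## References

[1] I. Jensen, Phys. Rev. Lett. **70** (1993) 1465.

[2] H. K. Janssen, Z. Phys. B **42** (1981) 151; P. Grassberger, Z. Phys. B **47** (1982) 365.

[3] S. Lübeck and R. D. Willmann, J. Phys. A **35** (2002) 10205, cond-mat/0210403.

[4] S. Lübeck and R. D. Willmann, Nucl. Phys. B **718** (2005) 341, cond-mat/0505219.

[5] M. A. Muñoz, G. Grinstein, R. Dickman and R. Livi, Phys. Rev. Lett. **76** (1996) 451.

[6] F. van Wijland, Phys. Rev. Lett. **89** (2002) 190602.

[7] C. Mueller and R. Tribe, Probab. Theory Relat. Fields **102** (1995) 519.

[8] A. González Casanova and J. Yang, arXiv:2610.02669.

[9] C. Mueller and R. Tribe, Probab. Theory Relat. Fields **100** (1994) 131.

[10] R. Tribe, Stochastics Stochastics Rep. **56** (1996) 317. Theorem 2.2 is restated in S. Kliem, arXiv:1806.05915.

[11] P. Horridge and R. Tribe, Ann. Inst. H. Poincaré Probab. Statist. **40** (2004) 759.

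[12] L. Mytnik, Ann. Probab. **26** (1998) 968.

[13] A. D. Barbour, Probab. Theory Relat. Fields **84** (1990) 297.

[14] A. Djurdjevac, H. Kremp and N. Perkowski, arXiv:2212.11714.

[15] J. Kockelkoren and H. Chaté, Phys. Rev. Lett. **90** (2003) 125701.

[16] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chapter I.

[17] T. G. Kurtz, J. Appl. Probab. **7** (1970) 49; **8** (1971) 344.
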